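\documentclass[10pt,notitlepage]{article}
\usepackage{amssymb,amsmath,amsthm,mathptmx}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hl}{(-\Delta)^{s}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\st}{\rightsquigarrow}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

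\title{Universal dynamics and convergence for fractional\\ reaction-diffusion equations in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bounded nonnegative solutions of $\partial_t u+\hl u=f(t,u)$ in a ball, with zero exterior data, are known to become radially decreasing as $t\to\infty$. For $s=1$ and time-periodic $f$, this is the first step in the proof that they converge to a periodic solution. We show that for every $s\in(0,1)$ and in every dimension, symmetry and the comparison principle are, up to an arbitrarily small error, the only restrictions on the period map: every continuous order preserving map between radially decreasing functions can be approximated by period maps of smooth nonlinearities $f(t,u)$. As a consequence, a single such equation can have stable subharmonic solutions of all orders and invariant sets of arbitrarily large entropy. For autonomous equations on an interval we prove, in contrast, that all bounded nonnegative solutions converge, without assuming analyticity, convexity or a sign of the nonlinearity.
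\end{abstract}

\section{Introduction}

This paper deals with the long time behavior of bounded nonnegative solutions of
\[
(P)\qquad\left\{\begin{aligned}
\partial_t u+\hl u&=f(t,x,u)&&\quad\text{in }(0,\infty)\times B,\\
u&=0&&\quad\text{on }(0,\infty)\times(\R^N\setminus B),
\end{aligned}\right.
\]
where $B$ is the open unit ball of $\R^N$, $N\ge1$, and $s\in(0,1)$. The operator $\hl$ has the Fourier symbol $|\xi|^{2s}$ and, with a constant $c_{N,s}>0$, the bilinear form
\[
\cE(u,v)=\frac{c_{N,s}}2\int_{\R^N}\int_{\R^N}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\,dx\,dy .
\]
For a bounded open set $\Omega$, let $\cH^s_0(\Omega)$ and $C_0(\Omega)$ consist of the functions in $H^s(\R^N)$ and $C(\R^N)$, respectively, which vanish outside $\Omega$. Following \cite{JW}, a \emph{solution} of $(P)$ is a function $u\in C((0,\infty),\cH^s_0(B)\cap C_0(B))\cap C^1((0,\infty),L^2(B))$ with
\[
\cE(u(t),\phi)=\int_B(f(t,x,u)-\partial_tu)\phi\,dx\qquad\text{for }\phi\in\cH^s_0(B),\ t>0 .
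\]
An \emph{equilibrium} is a time independent solution, and $\omega(u)$ is the set of uniform limit points of $u(t)$ as $t\to\infty$.

Jarohs and Weth \cite{JW} developed the moving plane method for fractional parabolic problems; see also \cite{CWNH}. In the ball their theorem says the following. If $f$ is radial and nonincreasing in $|x|$, and locally Lipschitz in $u$ uniformly in $(t,x)$, and if $u$ is a bounded, nonnegative and uniformly continuous solution, then every nonzero element of $\omega(u)$ is radial and strictly decreasing. This determines the shape of the limit profiles, but it leaves open how the solution moves among them.

For $s=1$ the answer is classical. Haraux and Pol\'a\v cik \cite{HP} proved that bounded nonnegative solutions converge to an equilibrium if $f=f(u)$. Chen and Pol\'a\v cik \cite{CP} proved that they converge to a $T$-periodic solution if $f=f(t,u)$ is smooth, $T$-periodic in $t$ and vanishes at $u=0$. In both cases symmetry reduces the problem to one space variable, where uniqueness for ordinary differential equations and Sturm's zero number are available. To our knowledge, it was not known for any $s<1$ whether these two theorems remain true.

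Our main theorem shows that the second one fails as strongly as the comparison principle permits. Fix $T>0$. We use the following two classes.
\begin{itemize}
\item[$(\cD)$] $\cD$ is the set of nonnegative functions in $L^\infty(B)$ which are radial and nonincreasing in $|x|$. It carries the distance of $L^2(B)$.
\item[$(\cF)$] $\cF$ is the set of functions $f=f(t,u)$ in $C^\infty(\R^2)$ which are $T$-periodic in $t$ and vanish for $u$ outside a compact subset of $(0,\infty)$.
\end{itemize}
The \emph{period map} of $(P)$ is $\Pi_f:u(0)\mapsto u(T)$. A map $\Phi$ is \emph{order preserving} if $u\le v$ implies $\Phi u\le\Phi v$.

\begin{theorem}\label{main}
Let $N\ge1$, $s\in(0,1)$ and $T>0$. Let $\cK\subset\cD\setminus\{0\}$ be closed in $L^2(B)$ and bounded in $L^\infty(B)$. For a map $\Phi:\cK\to C_0(B)$ the following are equivalent.
\begin{itemize}
\item[(i)] $\Phi$ is continuous and order preserving, and $\Phi(\cK)\subset\cD$.
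\item[(ii)] For every $\eps>0$ there is $f\in\cF$ with $\|\Pi_fu-\Phi u\|_{\infty}<\eps$ for all $u\in\cK$.
\end{itemize}
\end{theorem}

This has exact consequences for the long time behavior. A \emph{subharmonic of order $k$} is a solution which has period $kT$, but not period $jT$ for any integer $0<j<k$.

\begin{corollary}\label{chaos}
Let $N\ge1$, $s\in(0,1)$ and $T>0$. There is a $T$-periodic function $f=f(t,u)$ of class $C^\infty$, with $f(t,0)=0$, such that all solutions of $(P)$ with bounded initial values are bounded and the following holds for every $k\ge2$.
\begin{itemize}
\item[(i)] Problem $(P)$ has a positive, radially decreasing subharmonic of order $k$ which is exponentially stable in $C_0(B)$.
\item[(ii)] There are a compact set $\Lambda\subset C_0(B)$ of positive, radially decreasing functions with $\Pi_f(\Lambda)\subset\Lambda$ and a continuous surjection $\chi:\Lambda\to\{1,\dots,k\}^{\N_0}$ with $\chi\circ\Pi_f=\sigma\circ\chi$, where $\sigma$ is the shift. In particular, $\Pi_f|_\Lambda$ has topological entropy at least $\log k$.
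\end{itemize}
\end{corollary}

Thus no substitute for the zero number can give asymptotic periodicity, not even for even, decreasing solutions on an interval. In spite of this, the theorem of Haraux and Pol\'a\v cik does hold on an interval. Here we allow the same dependence on $x$ as in \cite{JW}:
\begin{itemize}
\item[(A1)] $f=f(x,u)$ and $\partial_uf$ are continuous on $[-1,1]\times\R$.
\item[(A2)] $f$ is even in $x$ and nonincreasing in $|x|$.
\end{itemize}

\begin{theorem}\label{conv}
Let $N=1$ and $s\in(0,1)$, and assume (A1) and (A2).
\begin{itemize}
\item[(i)] Two nonnegative equilibria of $(P)$ with the same value at $x=0$ coincide.
\item[(ii)] Every bounded nonnegative solution of $(P)$ converges uniformly to an equilibrium as $t\to\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
(i) By Helly's theorem, the sets $\cK$ in Theorem~\ref{main} are compact in $L^2(B)$. They include all subsets of $\cD\setminus\{0\}$ which are compact in $C_0(B)$. The zero function is excluded because $\Pi_f0=0$.\\
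(ii) The domain, the operator and the period are fixed in Theorem~\ref{main}. Only the spatially homogeneous reaction term is chosen, and we obtain no bound on its size.\\
(iii) Convergence for autonomous equations with a general smooth $f(u)$ in dimensions $N\ge2$ is not settled here. Our proof of Theorem~\ref{conv} uses that the symmetry axis disconnects the upper half plane.
\end{remark}

Complicated dynamics in scalar second order equations has been obtained, mostly on center manifolds and for $N\ge2$, with nonlinearities depending on $x$ or $\nabla u$; see the survey \cite{P}. Stable subharmonics were constructed by Tak\'a\v c \cite{T} and by Dancer and Hess \cite{DH} for spatially inhomogeneous equations, and by Pol\'a\v cik and Yanagida \cite{PY} for homogeneous Neumann problems on certain nonconvex domains. For the fractional Laplacian, Dipierro, Patrizi and Valdinoci \cite{DPV} found spatially chaotic solutions of stationary equations with a spatial modulation.

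The proof of Theorem~\ref{main} is of a different kind. We regard $f$ as a control which has to steer finitely many initial values at once. Fast reactions turn them into step functions, so that all information is stored in the radii of the jumps. After diffusion for a short time $t$, each plateau has changed by an amount of order $t$ which depends on all jumps, including the distant ones. A threshold at this scale creates a new jump whose position is dictated by any chosen old one. For $s=1$ the term of order $t$ vanishes. With this operation we compare the initial values with one another, store the outcomes near the origin, and build the prescribed final states from them. The alternation of diffusion and thresholding is borrowed from threshold dynamics, see \cite{CSo}. The passage from finite families to uniform approximation by monotonicity appears in work of Tabuada and Gharesifard \cite{TG} on neural networks. Placing arbitrary dynamics on an unordered set, as in the proof of Corollary~\ref{chaos}, is an idea of Smale \cite{Sm}.

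Concerning Theorem~\ref{conv}, convergence for fractional gradient flows has been proved under analyticity assumptions by the \L ojasiewicz--Simon method, see \cite{ASS}. We use instead that the linearization has at most a one-dimensional kernel, a mechanism known from \cite{HR,HP,HJ}. Frank, Lenzmann and Silvestre \cite{FLS} showed that decaying radial solutions of linear equations on $\R^N$ are determined by their value at the origin if the potential is monotone. For general $f$ our potentials are not monotone. We rely on nodal domains of the extension of \cite{CS}, as in \cite{FL}, and the closest earlier work is that of Fall and Weth \cite{FW1,FW2} on power nonlinearities and second eigenfunctions. From them we take the Picone identity for odd functions, the construction of odd test functions from nodal domains, and the combination of local Hopf lemmas with curve intersection arguments. We add a sliding argument, in the spirit of \cite{BN}, inside a nodal domain of the difference of two equilibria. For recent uniqueness results on the whole line under structural assumptions on $f$, see \cite{JZZ}.

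Section~\ref{s:control} contains the control construction, and Section~\ref{s:main} derives Theorem~\ref{main} and Corollary~\ref{chaos} from it. Section~\ref{s:equi} studies equilibria on an interval, and Section~\ref{s:conv} completes the proof of Theorem~\ref{conv}. Basic facts on the initial value problem are collected in the appendix.

\subsection{Notation}

We write $B_r=\{x\in\R^N:|x|<r\}$, so that $B_0=\varnothing$. The indicator function of a set $M$ is $1_M$, its measure is $|M|$, and $\|\cdot\|_p$ is the norm of $L^p$. Functions on $B$ are extended by zero, and $v^\pm=\max\{\pm v,0\}$. The self-adjoint operator in $L^2(B)$ given by $\cE$ on $\cH^s_0(B)$ is denoted by $A$, and $S(t)=e^{-tA}$.

\section{Simultaneous control of radially decreasing solutions}\label{s:control}

A \emph{control of duration $\tau$} is a function $f\in C_c^\infty((0,\tau)\times(0,\infty))$ of $(t,u)$. It acts on $\cD$ by the map $u(0)\mapsto u(\tau)$, which is Lipschitz continuous and order preserving by Proposition~\ref{ivp}. Carrying out two controls in succession gives another control. A control of duration $T$ extends periodically to an element of $\cF$. We fix $n\in\N$ and write $\bu=(u_1,\dots,u_n)$ for elements of $\cD^n$.

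\begin{definition}
For $\bu,\bv\in\cD^n$ we write $\bu\st\bv$ if, for every $\eps>0$, there is one control of duration less than $\eps$ which maps each $u_i$ to within $L^2$-distance $\eps$ of $v_i$. The pair $(\bu,\bv)$ is \emph{compatible} if no $u_i$ is zero and if $u_j\le u_i$ implies $v_j\le v_i$ for all $i,j$.
\end{definition}

The set $\{\bv:\bu\st\bv\}$ is closed. Moreover, $\bu\st\bv\st\bw$ implies $\bu\st\bw$: one chooses the second control first, and then adapts the accuracy of the first control to its Lipschitz constant.

\subsection{A substitution principle}

\begin{proposition}\label{subst}
Let $\bu,\bv\in\cD^n$, let $t_k\ge0$ tend to zero, and let $\phi_k:[0,\infty)\to[0,\infty)$ be nondecreasing, possibly discontinuous, with $\phi_k(0)=0$. If $\phi_k(S(t_k)u_i)\to v_i$ in $L^2(B)$ for every $i$, then $\bu\st\bv$.
\end{proposition}

\begin{proof}
The zero control of duration $t_k$ acts as $S(t_k)$. So it suffices to show that $\bu\st(\phi(u_i))_i$ for every $\bu\in\cD^n$ and every nondecreasing $\phi$ with $\phi(0)=0$.

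Suppose first that $\phi$ is a smooth diffeomorphism of $[0,\infty)$ which is the identity outside a compact subset of $(0,\infty)$. Take a smooth $\theta:[0,1]\to[0,1]$ with $\theta=0$ near $0$ and $\theta=1$ near $1$, and set
\[
\phi^t=(1-\theta(t))\,\mathrm{id}+\theta(t)\phi,\qquad g(t,\cdot)=(\partial_t\phi^t)\circ(\phi^t)^{-1}.
\]
Then $\tau^{-1}g(t/\tau,u)$ is a control of duration $\tau$. If $u$ is the corresponding solution with $u(0)=u_i$, the function $w_\tau(t)=u(\tau t)$ satisfies
\[
w_\tau(t)=S(\tau t)u_i+\int_0^tS(\tau(t-t'))\,g(t',w_\tau(t'))\,dt',\qquad0\le t\le1 .
\]
The function $w_0(t)=\phi^t(u_i)$ satisfies the same equation with $\tau=0$. Strong continuity of $S$ and Gronwall's lemma give $w_\tau(1)\to\phi(u_i)$ in $L^2(B)$ as $\tau\to0$.

For general $\phi$, take increasing finite sets $E_l\subset(0,\infty)$ whose union is dense and contains all positive discontinuity points of $\phi$. There are diffeomorphisms of the above type which agree with the strictly increasing function $a\mapsto\phi(a)+a/l$ on $E_l$. By monotonicity they are locally uniformly bounded and converge to $\phi$ at every point. The claim follows by dominated convergence.
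\end{proof}

\subsection{An insertion principle for step functions}

A \emph{radius function} is a map $r:\{1,\dots,n\}\to[0,1]$. A \emph{chain} is a list $R=(r_1,\dots,r_m)$ of radius functions with $r_1\le\dots\le r_m\equiv1$, and we put $r_0\equiv0$. The chain represents the family $[R]\in\cD^n$ of step functions
\[
[R]_i=\sum_{l=1}^m1_{B_{r_l(i)}},\qquad i=1,\dots,n .
\]
For $\rho,r\in[0,1]$ with $\rho\ne r$, and any $x$ with $|x|=\rho$, let
\begin{equation}\label{h}
h(\rho,r)=\begin{cases}
\displaystyle\ \ \, c_{N,s}\int_{B_r}|x-y|^{-N-2s}\,dy,&\rho>r,\\[3mm]
\displaystyle-c_{N,s}\int_{\R^N\setminus B_r}|x-y|^{-N-2s}\,dy,&\rho<r.
\end{cases}
\end{equation}
Then $h(\cdot,0)=0$, and for $r>0$ the function $h(\cdot,r)$ is continuous and strictly decreasing on each of the intervals $[0,r)$ and $(r,1]$. On $(r,1]$ this holds because $|\rho e_1-y|$ increases with $\rho$ for every $y\in B_r$. On $[0,r)$ it holds because the second integral is a smooth radial function of $x\in B_r$ with positive Laplacian.

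\begin{proposition}\label{insert}
Let $R=(r_1,\dots,r_m)$ be a chain.
\begin{itemize}
\item[(i)] If $a_1,\dots,a_m\ge0$, then $[R]\st\bigl(\sum_la_l1_{B_{r_l(i)}}\bigr)_i$. In particular, entries of a chain can be deleted.
\item[(ii)] Let $0\le k<m$, $1\le j\le m$ and $c\neq0$. Define the radius function $q$ by
\[
q(i)=\sup\Bigl(\{r_k(i)\}\cup\{\rho\in(r_k(i),r_{k+1}(i)):h(\rho,r_j(i))>c\}\Bigr).
\]
Then $[R]\st[(r_1,\dots,r_k,q,r_{k+1},\dots,r_m)]$.
\end{itemize}
\end{proposition}

We call (ii) an \emph{insertion between $r_k$ and $r_{k+1}$ with source $r_j$ and threshold $c$}. The source need not be adjacent to the new entry. The proof rests on the following expansion.

\begin{lemma}\label{expansion}
If $r\in[0,1]$, $x\in B$ and $|x|\ne r$, then $S(t)1_{B_r}(x)=1_{B_r}(x)+t\,h(|x|,r)+o(t)$ as $t\to0$.
\end{lemma}

\begin{proof}
For $\phi\in C_c^\infty(B)$ we have $S(t)\phi-\phi=-\int_0^tS(t')A\phi\,dt'$, and $A\phi$ is bounded and continuous in $B$. The measures $p_B(t,x,y)\,dy$ given by the kernel of $S(t)$ have mass at most one and tend to $\delta_x$ (see the appendix). Hence $S(t)\phi(x)=\phi(x)-t\hl\phi(x)+o(t)$. The same holds for $\phi\in C_c^\infty(\R^N)$ and the semigroup $S_0(t)$ of $\hl$ on $\R^N$.

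For small $\delta>0$ choose $\phi_-\in C_c^\infty(B)$ and $\phi_+\in C_c^\infty(\R^N)$ with $0\le\phi_-\le1_{B_r}\le\phi_+\le1$ and $\phi_-(y)=\phi_+(y)$ whenever $\bigl||y|-r\bigr|>\delta$. Then $S(t)\phi_-\le S(t)1_{B_r}\le S_0(t)\phi_+$. So all limit points of $t^{-1}(S(t)1_{B_r}(x)-1_{B_r}(x))$ lie between $-\hl\phi_-(x)$ and $-\hl\phi_+(x)$. Both numbers tend to $h(|x|,r)$ as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{insert}]
(i) Put $b_l=a_{l+1}+\dots+a_m$ and $b_m=0$. On the shell $\{r_l(i)<|x|<r_{l+1}(i)\}$ the function $[R]_i$ equals $m-l$, and the target function equals $b_l$. Apply Proposition~\ref{subst} with $t_k=0$ and a nondecreasing function which maps $m-l$ to $b_l$ for $l=0,\dots,m$.

(ii) Let $\eta>0$. Use (i) with $a_j=1$ and $a_l=\eta$ for $l\ne j$, and call the resulting family $\bw$. Now $b_0>\dots>b_m=0$. By Lemma~\ref{expansion},
\[
S(t)w_i(x)=b_l+tH_i(|x|)+o(t)\quad\text{if }r_l(i)<|x|<r_{l+1}(i),\qquad\text{where }H_i=\sum_{l'=1}^ma_{l'}h(\cdot,r_{l'}(i)).
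\]
For small $t>0$ we have $b_k+ct>0$, and we consider the nondecreasing function
\[
\phi_t=\sum_{l=1}^m1_{(\frac12(b_{l-1}+b_l),\infty)}+1_{(b_k+ct,\infty)} .
\]
Evaluate it at $S(t)w_i(x)$, with $x$ in the $l$-th shell, and let $t\to0$. The sum tends to $m-l=[R]_i(x)$. The last term tends to $1$ if $l<k$ and to $0$ if $l>k$. If $l=k$, it tends to $1$ where $H_i>c$ and to $0$ where $H_i<c$. Since $r_m\equiv1$, the function $H_i$ is strictly decreasing on $(r_k(i),r_{k+1}(i))$. Thus $\phi_t(S(t)w_i)\to[R]_i+1_{B_{q_\eta(i)}}$ boundedly almost everywhere, where $q_\eta$ is defined like $q$ with $H_i$ in place of $h(\cdot,r_j(i))$. By Proposition~\ref{subst} and transitivity,
\[
[R]\st\bigl([R]_i+1_{B_{q_\eta(i)}}\bigr)_i .
\]
As $\eta\to0$ we have $H_i\to h(\cdot,r_j(i))$ pointwise on $(r_k(i),r_{k+1}(i))$, and the limit takes the value $c\ne0$ at most once there. Therefore $q_\eta\to q$, which proves (ii).
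\end{proof}

\subsection{Main result on finite families}

\begin{theorem}\label{finite}
Let $(\bu,\bv)$ be a compatible pair.
\begin{itemize}
\item[(i)] We have $\bu\st\bv$.
\item[(ii)] If $v_1,\dots,v_n\in C_0(B)$, then for every $\eps>0$ there is $f\in\cF$ with $\|\Pi_fu_i-v_i\|_\infty<\eps$ for all $i$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Fix $\eta\in(0,1)$. We apply the two preceding propositions finitely many times.

\emph{Step one: passing to a chain.} If $u_j\not\le u_i$, then $|\{u_i<\tau<u_j\}|>0$ for all $\tau$ in some interval. Hence we can choose levels $\tau_1>\dots>\tau_{m-1}>0$ such that all sets $\{u_i=\tau_k\}$ have measure zero, and such that the radii $r_k(i)$ of the balls $\{u_i>\tau_k\}$ satisfy
\begin{equation}\label{order}
u_j\le u_i\quad\Longleftrightarrow\quad r_k(j)\le r_k(i)\ \text{ for }k=1,\dots,m-1 .
\end{equation}
Let $R=(r_1,\dots,r_{m-1},1)$ and $\phi=1_{(0,\infty)}+\sum_k1_{(\tau_k,\infty)}$. Since $u_i\ne0$, we have $S(t)u_i>0$ in $B$ for $t>0$. Thus $\phi(S(t)u_i)\to[R]_i$ in $L^2(B)$, and so $\bu\st[R]$.

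\emph{Step two: making room near the origin.} Choose $a\in(0,1)$ smaller than all positive numbers among the $r_k(i)$. An insertion between consecutive entries $r\le r'$ with the constant source $1$ and the threshold $h(a,1)$ produces the entry $\min\{\max\{r,a\},r'\}$. For $k=m-1,\dots,1$ in turn, we make this insertion directly above $r_k$ and then delete $r_k$. This replaces each $r_k$ by $\max\{r_k,a\}$, which we call $r_k$ again. Property \eqref{order} is preserved. In the same way, any constants in $(0,a)$ can now be inserted at the bottom of the chain, in decreasing order.

\emph{Step three: recording the order relations.} The function $r\mapsto h(0,r)$ is negative and strictly increasing. So we can choose numbers $c_{jk}$ slightly smaller than $h(0,r_k(j))$, and then $\beta\in(0,\min\{a,\eta\})$, such that for all $i,j,k$ and all $\rho\in[0,\beta]$,
\begin{equation}\label{test}
h(\rho,r_k(i))>c_{jk}\quad\Longleftrightarrow\quad r_k(j)\le r_k(i).
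\end{equation}
Since $h(\eta,r)\to0$ as $r\to0$, we can also choose, from right to left, numbers
\begin{equation}\label{slots}
0<\alpha_1<\beta_1<\dots<\alpha_n<\beta_n<\beta\qquad\text{with}\qquad h(\eta,\alpha_j)<h(1,\beta_j).
\end{equation}
We insert all of them as constant entries and put $p_j\equiv\beta_j$.

Fix $j$. For $k=1,\dots,m-1$ in turn, we make an insertion between $\alpha_j$ and $p_j$ with source $r_k$ and threshold $c_{jk}$, delete $p_j$, and call the new entry $p_j$. By \eqref{test}, this leaves $p_j(i)$ unchanged if $r_k(j)\le r_k(i)$, and resets it to $\alpha_j$ otherwise. By \eqref{order} we end up with
\begin{equation}\label{bits}
p_j(i)=\beta_j\quad\text{if }u_j\le u_i,\qquad p_j(i)=\alpha_j\quad\text{otherwise}.
\end{equation}
Having done this for every $j$, we delete the entries $r_1,\dots,r_{m-1}$ and $\alpha_1,\dots,\alpha_n$, and insert the constant $\eta$. The chain is now $(p_1,\dots,p_n,\eta,1)$.

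\emph{Step four: building the targets.} Let $L$ be the least positive integer with $L\eta\ge\max_i\|v_i\|_\infty$. For $l=1,\dots,L$, let $\sigma_l(i)$ be the maximum of $\eta$ and the radius of the ball $\{v_i>l\eta\}$. Then $\eta\le\sigma_L\le\dots\le\sigma_1$, and compatibility gives
\begin{equation}\label{envelope}
\sigma_l(i)=\max\{\sigma_l(j):u_j\le u_i\}.
\end{equation}
Suppose that $q\ge\eta$ is the entry directly below the last entry $1$. Make an insertion between $q$ and $1$ with source $p_j$ and threshold $h(\sigma_l(j),\beta_j)\ge h(1,\beta_j)>0$. By \eqref{slots}, \eqref{bits} and the monotonicity of $h$, the new entry has the value
\[
\max\{q(i),\sigma_l(j)\}\quad\text{if }u_j\le u_i,\qquad q(i)\quad\text{otherwise}.
\]
We repeat this for $j=1,\dots,n$, always directly below the last entry. If $q\le\sigma_l$ at the start, then by \eqref{envelope} the entry inserted last is $\sigma_l$. Doing this for $l=L,\dots,1$, we obtain a chain which contains $\sigma_L,\dots,\sigma_1$. Proposition~\ref{insert}(i) now shows that
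\[
\bu\st\bv^\eta,\qquad\text{where }v_i^\eta=\eta\sum_{l=1}^L1_{B_{\sigma_l(i)}} .
\]
The functions $v^\eta_i$ are bounded independently of $\eta$, and $|v_i^\eta-v_i|\le\eta$ outside $B_\eta$. Letting $\eta\to0$ gives $\bu\st\bv$.

(ii) The relations $u_i\ne0$ and $u_j\not\le u_i$ persist under small perturbations in $L^2(B)$. Hence there is $\delta>0$ such that $(\bw,\bu)$ and $(\bw,\bv)$ are compatible for every $\bw$ in
\[
\mathcal U=\{\bw\in\cD^n:\|w_i-u_i\|_2<2\delta\text{ for all }i\}.
\]
Divide $[0,T]$ into intervals of equal length $2\theta$, with $\theta$ so small that $\|S(t)u_i-u_i\|_2<\delta$ and $\|S(t)v_i-v_i\|_\infty<\eps/2$ for $t\le2\theta$. We define $f$ on these intervals successively, starting from $\bu\in\mathcal U$.

On each interval except the last, we use (i) to bring the current family to within distance $\delta$ of $\bu$ in time less than $\theta$, and we put $f=0$ on the rest of the interval. As $S(t)$ is a contraction, the family at the end of the interval lies in $\mathcal U$. On the last interval we bring the family to within distance $\eps'$ of $\bv$ in time less than $\theta$, and again continue with $f=0$. Then
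\[
\|\Pi_fu_i-v_i\|_\infty<\|S(\theta)\|_{L^2\to L^\infty}\,\eps'+\eps/2,
\]
which is less than $\eps$ if $\eps'$ is small.
\end{proof}

\section{Proof of the main approximation result}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{ivp}, every period map has the properties in (i), and these pass to uniform limits. So (ii) implies (i).

Assume (i), and let $\eps>0$. There is $\delta>0$, with $\delta<\|u\|_2$ for all $u\in\cK$, such that
\begin{equation}\label{almost}
u,v\in\cK,\quad\|(u-v)^+\|_2\le2\delta\qquad\Longrightarrow\qquad\Phi u\le\Phi v+\eps .
\end{equation}
Otherwise compactness and continuity would produce $u\le v$ in $\cK$ with $\Phi u\not\le\Phi v$.

For $p\in\N$, consider the functions in $\cD$ which are constant on the shells $\{(l-1)/p<|x|<l/p\}$ and take values in $\frac1p\N_0$. Given $u\in\cK$, let $\underline u$ be the largest of them below $u$, and $\overline u$ the smallest of them above $u$. The oscillations of $u$ on the shells add up to at most $\|u\|_\infty$. Thus $\|\overline u-\underline u\|_2\le\delta$ for all $u\in\cK$ if $p$ is large, and then $\underline u\ne0$. Only finitely many pairs $(\underline u,\overline u)$ occur. Let $u_1,\dots,u_n\in\cK$ represent all of them, and put
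\[
\widetilde\Phi w=\max\{\Phi u_j:\underline u_j\le w\}\in\cD\cap C_0(B)\qquad\text{for }w\in\{\underline u_1,\overline u_1,\dots,\underline u_n,\overline u_n\},
\]
the maximum being taken pointwise. This map is order preserving. By Theorem~\ref{finite}(ii) there is $f\in\cF$ with $\|\Pi_fw-\widetilde\Phi w\|_\infty<\eps$ for all these $w$.

Let $u\in\cK$, and choose $i$ with $\underline u_i\le u\le\overline u_i$. By \eqref{almost}, $\widetilde\Phi\underline u_i\ge\Phi u_i\ge\Phi u-\eps$. If $\underline u_j\le\overline u_i$, then $u_j-u\le(u_j-\underline u_j)+(\overline u_i-u)$, so \eqref{almost} also gives $\widetilde\Phi\overline u_i\le\Phi u+\eps$. By comparison,
\[
\Phi u-2\eps\le\Pi_f\underline u_i\le\Pi_fu\le\Pi_f\overline u_i\le\Phi u+2\eps .
\]
Since $\eps$ was arbitrary, (ii) follows.
\end{proof}

For Corollary~\ref{chaos} we fix $k\ge2$ and define a model map. Let $\ell u\in\R^2$ be the pair of mean values of $u$ over $B_{1/4}$ and $B_{3/4}\setminus B_{1/2}$. Choose $\psi_1\le\psi_2\le1$ in $\cD\cap C_0(B)$ with $\psi_1=1$ on $B_{1/4}$, $\psi_1=0$ outside $B_{1/2}$, and $\psi_2=1$ on $B_{3/4}$. Put
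\[
\Gamma p=p_1\psi_1+p_2(\psi_2-\psi_1)\quad\text{for }p\in\R^2,\qquad Q=[3,4]\times[1,2].
\]
We use the componentwise order and the maximum norm on $\R^2$. The linear maps $\ell$ and $\Gamma$ preserve order, and $\ell\Gamma p=p$. For $p\in Q$ we have $\Gamma p\in\cD$ and $\Gamma p\le4$.

For small $\eps\in(0,1)$ we can place $2k$ closed squares $Q_1,\dots,Q_k,Q_1',\dots,Q_k'\subset Q$, with sides of length $2\eps$ parallel to the axes, along the decreasing diagonal of $Q$ in such a way that they have distance greater than $\eps$ from $\partial Q$ and points of different squares are never comparable. Let
\[
\cK_i=\{u\in\cD:u\le5,\ \ell u\in Q_i\},\qquad\cK_i'=\{u\in\cD:u\le5,\ \ell u\in Q'_i\}.
\]
These sets are nonempty, convex, compact and disjoint. Let $\cK$ be their union. Let $g_i$ be the homothety with positive ratio from $Q_i$ onto $Q$, and let $o_i$ be the center of $Q_i'$, with $o_{k+1}=o_1$. We define
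\[
\Phi u=\Gamma g_i(\ell u)\quad\text{on }\cK_i,\qquad\Phi u=\Gamma o_{i+1}\quad\text{on }\cK_i' .
\]
Comparable elements of $\cK$ lie in the same piece. So $\Phi$ satisfies condition (i) of Theorem~\ref{main}, and there are functions $f\in\cF$ with
\begin{equation}\label{close}
\max_{u\in\cK}\|\Pi_fu-\Phi u\|_\infty<\eps .
\end{equation}
By Proposition~\ref{ivp}(i), this property persists if $f$ is changed within $\cF$ by a uniformly small function.

\begin{lemma}\label{horseshoe}
If $f\in\cF$ satisfies \eqref{close}, then assertion (ii) of Corollary~\ref{chaos} holds for $f$ and the given $k$.
\end{lemma}

\begin{proof}
Write $\Pi=\Pi_f$. For $v\in\cD$ with $v\le5$ and $p\in Q_i$, put
\[
Y(v,p)=\frac{\eps v+\Gamma\bigl(dp+\eps(p-\ell v)\bigr)}{\eps+d},\qquad d=|p-\ell v| .
\]
This is a convex combination of $v$ and an element of $\Gamma(Q)$, and $\ell Y(v,p)=p$. Hence $Y(v,p)\in\cK_i$. Moreover, $Y$ is continuous, and $Y(v,p)=v$ if $\ell v=p$.

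Let $(i_j)$ be a sequence in $\{1,\dots,k\}$ of period $n$, with $j$ read modulo $n$. For $(u_j)\in\prod_{j=1}^n\cK_{i_j}$ set
\[
p^j=g_{i_j}^{-1}\bigl(\ell u_{j+1}-\ell(\Pi u_j-\Phi u_j)\bigr),\qquad u_j^*=Y(\Pi u_{j-1},p^j).
\]
By \eqref{close}, the argument of $g_{i_j}^{-1}$ lies in $Q$ and $\Pi u_{j-1}\le5$. So $(u_j)\mapsto(u_j^*)$ maps the product continuously into itself, and it has a fixed point by Schauder's theorem. At a fixed point, $p^j=\ell u_j$ and therefore $g_{i_j}(p^j)=\ell\Phi u_j$. The definition of $p^j$ then gives $\ell\Pi u_j=\ell u_{j+1}=p^{j+1}$, and so $u_{j+1}=Y(\Pi u_j,p^{j+1})=\Pi u_j$. Thus every periodic sequence is the itinerary of a periodic orbit.

Let $\cK_*=\cK_1\cup\dots\cup\cK_k$ and $\Lambda=\{u\in\Pi(\cK_*):\Pi^ju\in\cK_*\text{ for all }j\ge0\}$. This set is compact in $C_0(B)$, consists of positive functions, and satisfies $\Pi(\Lambda)\subset\Lambda$. Define $\chi(u)_j=i$ if $\Pi^ju\in\cK_i$. Then $\chi$ is continuous and $\chi\circ\Pi=\sigma\circ\chi$. Its image is closed and contains all periodic sequences, so $\chi$ is onto.
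\end{proof}

We fix a nonnegative function $b=b(u)$ in $C_c^\infty((0,\infty))$ which is positive on $[3,5]$.

\begin{lemma}\label{stable}
If $f\in\cF$ satisfies \eqref{close}, then assertion (i) of Corollary~\ref{chaos} holds for $f+\lambda b$ and the given $k$, for almost every sufficiently small $\lambda>0$.
\end{lemma}

\begin{proof}
For small $\lambda$, the map $\Pi_\lambda=\Pi_{f+\lambda b}$ satisfies \eqref{close}. It therefore maps each $\cK_i'$ into the next one, cyclically. The function $w=(\Gamma o_1-\eps)^+$ lies in $\cK_1'$, and $\Pi_\lambda^kw\ge w$. So the iterates $\Pi_\lambda^{kj}w$ increase to a fixed point $z_\lambda\in\cK_1'$ of $\Pi^k_\lambda$. This is the initial value of a positive subharmonic of order $k$. By comparison, $z_\lambda$ is nondecreasing in $\lambda$.

Let $\lambda$ be a point at which the monotone function $\lambda\mapsto\int_Bz_\lambda\,dx$ is differentiable. The quotients $d_\tau=(z_{\lambda+\tau}-z_\lambda)/\tau\ge0$ stay bounded in $L^1(B)$ as $\tau\downarrow0$, and hence in $C_0(B)$ by Proposition~\ref{ivp}(i). Since $(\lambda,u)\mapsto\Pi_\lambda^ku$ is of class $C^1$ on $\R\times C_0(B)$, we obtain
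\[
d_\tau=\cL d_\tau+\xi+o(1)\quad\text{in }C_0(B),\qquad\text{where }\cL=D\Pi_\lambda^k(z_\lambda),\quad\xi=(\partial_\lambda\Pi^k_\lambda)(z_\lambda).
\]
Here $\cL$ is the solution operator at time $kT$ of the equation linearized along the subharmonic $u$, so it is positive and compact. The function $\xi$ is the value at time $kT$ of the solution of the same equation with source $b(u)\ge0$ and initial value zero. Since $z_\lambda(0)\in[3,5]$, the source is nontrivial, and so $\xi>0$ in $B$.

Suppose that $\cL$ has spectral radius $\varrho\ge1$. By the Krein--Rutman theorem there is a nonzero finite measure $\nu\ge0$ on $B$ with $\cL^*\nu=\varrho\nu$. Then
\[
0\ge(1-\varrho)\int_Bd_\tau\,d\nu=\int_B\xi\,d\nu+o(1),
\]
which is impossible for small $\tau$. Thus $\varrho<1$, and the subharmonic is exponentially stable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{chaos}]
We realize different values of $k$ at different amplitudes. Let $f_1=0$ and $M_1=1$. Suppose that $f_{k-1}\in\cF$ has properties (i) and (ii) for the orders $2,\dots,k-1$. Choose $M_k\ge M_{k-1}+1$ such that all solutions involved stay below $M_k-1$ and $f_{k-1}(t,u)=0$ for $u\ge M_k$. Take $g\in\cF$ satisfying \eqref{close} for the order $k$. If $a$ is large, then $g$ and $b$ vanish for $u\le M_k/a$, and $g(t,u)+a^{-1}f_{k-1}(t,au)$ still satisfies \eqref{close}. We apply Lemmas~\ref{horseshoe} and~\ref{stable} and multiply the solutions by $a$. For suitable small $\lambda>0$, this shows that
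\[
f_k(t,u)=f_{k-1}(t,u)+a\,g(t,u/a)+a\lambda\,b(u/a)
\]
has properties (i) and (ii) for the order $k$. It also has them for the lower orders, because $f_k=f_{k-1}$ for $u\le M_k$. The function $f=\lim f_k$ is smooth and has these properties for all $k$. Finally $f(t,\pm M_k)=0$ and $M_k\to\infty$, so solutions with bounded initial values are global and bounded by Proposition~\ref{ivp}(iv).
\end{proof}

\section{Nonnegative equilibria on an interval}\label{s:equi}

In this section and the next, $N=1$, $B=(-1,1)$, and (A1) and (A2) hold. By \cite[Corollary 1.2]{JW}, a nontrivial nonnegative equilibrium is even, positive in $B$ and strictly decreasing on $[0,1]$. We put $\zeta(x)=((1-x^2)^+)^s$ and recall that $\zeta\in\cH^s_0(B)$ and that $\hl\zeta$ is constant in $B$, see \cite{G}. A positive equilibrium $z$ is called \emph{flat} if $z(x)/\zeta(x)\to0$ as $x\uparrow1$. We have to allow for flat equilibria because $f(x,0)$ may be negative.

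\begin{theorem}\label{equi}
(i) Different positive equilibria have different values at $0$, and at most one positive equilibrium is flat.\\
(ii) If $z$ is a positive equilibrium which is not flat, then the kernel of $A-\partial_uf(\cdot,z)$ has dimension at most one.
\end{theorem}

\subsection{Nodal domains of the extension}

Let $H=\R\times[0,\infty)$. All topological notions below are relative to $H$. Let $\cX$ be the space of continuous functions $\Psi:H\to\R$ which tend to zero at infinity, are locally Lipschitz in $\{y>0\}$, have a compactly supported trace $\psi=\Psi(\cdot,0)$, and satisfy $\langle\Psi,\Psi\rangle<\infty$, where
\[
\langle\Psi_1,\Psi_2\rangle=\frac{\Gamma(s)}{2^{1-2s}\Gamma(1-s)}\int_Hy^{1-2s}\,\nabla\Psi_1\cdot\nabla\Psi_2\,dx\,dy .
\]
The \emph{extension} $V\in\cX$ of $v\in H^s(\R)\cap C_c(\R)$ is the convolution of $v$, in the variable $x$, with the probability density proportional to $y^{2s}(x^2+y^2)^{-(1+2s)/2}$. In $\{y>0\}$ it is real analytic and solves $\operatorname{div}(y^{1-2s}\nabla V)=0$. For $\Psi\in\cX$ we have $\psi\in H^s(\R)$ and
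\begin{equation}\label{ext}
\cE(\psi,\psi)\le\langle\Psi,\Psi\rangle,\qquad\langle V,\Psi\rangle=\cE(v,\psi).
\end{equation}
For compactly supported $\Psi$ see \cite{CS,FL}. The general case follows by applying this to $(\Psi-\eps)^+-(\Psi+\eps)^-$ and letting $\eps\to0$.

A \emph{nodal domain} of $V$ is a connected component of $\{V\ne0\}\subset H$. If $D$ is a union of nodal domains, then $\Psi=V1_D\in\cX$ and $\langle\Psi,\Psi\rangle=\langle V,\Psi\rangle$. The set $\{0\}\times[0,\infty)$ is called the \emph{axis}.

\begin{proposition}\label{nodal}
Let $w\in\cH^s_0(B)\cap C_0(B)$ be an even nontrivial weak solution of $\hl w=cw$ in $B$, where $c\in L^\infty(B)$. Suppose that every nodal domain of its extension $W$ meets the axis. Then $w(0)\ne0$, and $|w|\ge\eps\zeta$ near $x=1$ for some $\eps>0$.
\end{proposition}

The proof uses a small volume principle and a Hopf lemma. Related Hopf lemmas can be found in \cite{FW1,FW2}.

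\begin{lemma}\label{small}
For every $L>0$ there is $\delta>0$ such that $|\{\psi\ne0\}|\ge\delta$ whenever $\Psi\in\cX\setminus\{0\}$ and $\langle\Psi,\Psi\rangle\le L\|\psi\|_2^2$.
\end{lemma}

\begin{proof}
The set $M=\{\psi\ne0\}$ is nonempty, since otherwise $\nabla\Psi=0$ and thus $\Psi=0$. Among sets of given measure, the integral of $|x-x'|^{-1-2s}$ over the complement is smallest for the interval centered at $x$. So \eqref{ext} gives, with a constant $C_s>0$,
\[
L\|\psi\|_2^2\ge\cE(\psi,\psi)\ge c_{1,s}\int_M\psi(x)^2\int_{\R\setminus M}\frac{dx'}{|x-x'|^{1+2s}}\,dx\ge C_s|M|^{-2s}\|\psi\|_2^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{hopf}
Let $x_0\in[0,1]$, $L>0$ and $0\ne v\in H^s(\R)\cap C_c(\R)$. Suppose that the extension $V$ is nonnegative near $(x_0,0)$, and that $\hl v\ge-Lv$ weakly in the intersection of $B$ with a neighborhood of $x_0$. Then $v\ge\eps\zeta$ near $x_0$ for some $\eps>0$.
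\end{lemma}

\begin{proof}
Let $U_\rho$ be the set of points of $H$ at distance less than $\rho$ from $(x_0,0)$. Fix $\rho<1/2$ such that $V\ge0$ in $U_{2\rho}$ and the differential inequality holds in $I=B\cap(x_0-\rho,x_0+\rho)$. By analyticity and the strong maximum principle, $V>0$ in $U_{2\rho}\cap\{y>0\}$.

Choose nonnegative functions $\eta_0,\eta_1\in C_c^\infty(\R)$ such that $\eta_0\ne0$ is supported in $(3,4)$, $\eta_1=0$ near $x_0$, and $\eta_1(x_0\pm\rho)=2$. In $B$, the function $\hl\eta_0$ is bounded above by a negative constant. So for large $M$ the function $p=\zeta-\eta_1+M\eta_0$ satisfies $\hl p\le-L$ in $B$. Its extension $P$ is negative near the points $(x_0\pm\rho,0)$. Hence $\eps P\le V$ on the half circle $\partial U_\rho$ if $\eps>0$ is small, and then $\Psi=(\eps P-V)^+1_{U_\rho}\in\cX$. The trace $\psi$ vanishes outside $I$, because $p\le0\le v$ on $(x_0-\rho,x_0+\rho)\setminus B$. Where $\psi>0$ we have $v<\eps p\le\eps$. Therefore
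\[
\langle\Psi,\Psi\rangle=\cE(\eps p-v,\psi)\le L\int_I(v-\eps)\psi\,dx\le0 .
\]
Thus $\Psi=0$, and $v\ge\eps p=\eps\zeta$ near $x_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nodal}]
Let $D$ be a nodal domain of $W$, and let $\psi$ be the trace of $W1_D$. By \eqref{ext},
\begin{equation}\label{energy}
\langle W1_D,W1_D\rangle=\cE(w,\psi)=\int_Bc\,\psi^2\,dx .
\end{equation}
By Lemma~\ref{small}, $D$ meets $B\times\{0\}$ in a set of length at least $\delta$, with $\delta$ independent of $D$. Hence there are only finitely many nodal domains.

Since $W$ is even in $x$ and $D$ meets the axis, $D$ is symmetric. So it contains two points $(\pm a,0)$ with $0<a<1$. Being open and connected, it also contains a simple polygonal arc $\gamma$ which joins them and otherwise lies in $\{y>0\}$. By the Jordan curve theorem, $H\setminus\gamma$ has two components. The inner one contains $(-a,a)\times\{0\}$, and the outer one contains $\{|x|>a\}\times\{0\}$.

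Let $x_0\in\{0,1\}$, and suppose that $W$ takes both signs in every neighborhood of $(x_0,0)$. By finiteness, this point lies in the closures of two different nodal domains $D_1$ and $D_2$. Choose arcs $\gamma_1,\gamma_2$ in them as above, labelled so that $a_1<a_2$. Then $D_2$ lies in the outer component of $H\setminus\gamma_1$, so $(0,0)\notin\overline{D_2}$. Likewise $D_1$ lies in the inner component of $H\setminus\gamma_2$, so $(1,0)\notin\overline{D_1}$. This is a contradiction for either value of $x_0$. Hence $W\ge0$ or $W\le0$ near $(x_0,0)$, and Lemma~\ref{hopf} applies to $w$ or to $-w$.
\end{proof}

\subsection{Exclusion of nodal domains away from the axis}

We verify the hypothesis of Proposition~\ref{nodal} first for differences of equilibria, and then for the linearized equation.

\begin{lemma}\label{sliding}
Let $z_1\ne z_2$ be positive equilibria. Then every nodal domain of the extension $W$ of $z_1-z_2$ meets the axis.
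\end{lemma}

\begin{proof}
Otherwise we may assume, after reflecting and exchanging $z_1$ and $z_2$ if necessary, that $W>0$ in a nodal domain $D\subset\{x>0\}$. For $\tau\ge0$ let $W_\tau$ be the extension of $w_\tau=z_1(\cdot+\tau)-z_2$. The extension of $z_1$ is nonincreasing in $x\ge0$, being a convolution of two symmetric decreasing functions. So $W_\tau$ is nonincreasing in $\tau$ on $\overline D$. In particular $W_\tau\le0$ on $\partial D$, and $\Psi_\tau=W_\tau^+1_D\in\cX$. The set $M_\tau$ on which its trace $\psi_\tau$ is positive lies in $(0,1-\tau)$. Let $L$ be a Lipschitz constant of $f(x,\cdot)$ on $[0,\max\{z_1(0),z_2(0)\}]$, uniformly in $x$. By (A2),
\[
\langle\Psi_\tau,\Psi_\tau\rangle=\cE(w_\tau,\psi_\tau)=\int_{M_\tau}\bigl[f(x+\tau,z_1(x+\tau))-f(x,z_2(x))\bigr]\psi_\tau\,dx\le L\|\psi_\tau\|_2^2 .
\]
By Lemma~\ref{small}, either $\Psi_\tau=0$ or $|M_\tau|\ge\delta$. We have $\Psi_0\ne0$ and $\Psi_1=0$. So there is a smallest $\tau_*>0$ with $\Psi_{\tau_*}=0$. The sets $M_\tau$, $\tau<\tau_*$, decrease and have measure at least $\delta$. Hence they have a common point $x_0$.

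Put $v=-w_{\tau_*}$. Its extension is nonnegative in $D$, which is a neighborhood of $(x_0,0)$, and $v(x_0)=0$ by continuity. Thus $z_1(x_0+\tau_*)=z_2(x_0)>0$, so that $x_0+\tau_*<1$. By (A2) we get $\hl v\ge-Lv$ near $x_0$. Moreover $v\ne0$, since $v=z_2>0$ on $(1-\tau_*,1)$. Lemma~\ref{hopf} now gives $v(x_0)>0$, a contradiction.
\end{proof}

The next lemma is a version with difference quotients of the Picone argument in \cite{FW1}. It requires neither differentiability of $z$ nor a sign of $f$.

\begin{lemma}\label{odd}
Let $z$ be a positive equilibrium which is not flat, and let $c=\partial_uf(\cdot,z)$. Then
\[
\mathcal Q(\phi):=\cE(\phi,\phi)-\int_Bc\,\phi^2\,dx>0\qquad\text{for every odd }\phi\in\cH^s_0(B)\setminus\{0\}.
\]
\end{lemma}

\begin{proof}
For $x,x'>0$ put $J(x,x')=c_{1,s}(|x-x'|^{-1-2s}-(x+x')^{-1-2s})>0$ and $\kappa(x)=c_{1,s}x^{-2s}/(2s)$. If $v\in H^s(\R)$ is odd and $\psi\in H^s(\R)$ has compact support in $(0,\infty)$, a change of variables gives (see \cite[Lemma 2.3]{JW})
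\begin{equation}\label{J}
2\cE(v,\psi)=\int_0^\infty\!\!\int_0^\infty(v(x)-v(x'))(\psi(x)-\psi(x'))J\,dx\,dx'+4\int_0^\infty\kappa\,v\psi\,dx .
\end{equation}

Let first $\phi\in C_c^\infty(B\setminus\{0\})$ be odd. For small $\tau>0$, the function $v=z(\cdot-\tau)-z(\cdot+\tau)$ is odd, nonnegative on $(0,\infty)$ and positive on $(0,1)$. The function $\psi=1_{(0,1)}\phi^2/v$ belongs to $\cH^s_0((\tau,1-\tau))$. By (A2) and (A1),
\[
\cE(v,\psi)\ge\int_0^1\bigl[f(x,z(x-\tau))-f(x,z(x+\tau))\bigr]\psi\,dx=\int_0^1c\,\phi^2\,dx+o(1)\qquad\text{as }\tau\to0 .
\]
We have $\cE(\phi,\phi)=2\cE(\phi,\phi1_{(0,1)})$. Subtracting the identities \eqref{J} for the pairs $(\phi,\phi1_{(0,1)})$ and $(v,\psi)$, we obtain
\[
\mathcal Q(\phi)+o(1)\ge\int_0^\infty\!\!\int_0^\infty\bigl[v(x)\psi(x')+v(x')\psi(x)-2\phi(x)\phi(x')\bigr]J\,dx\,dx' .
\]
The bracket is nonnegative, and on $(0,1)^2$ it equals $(\phi(x)v(x')-\phi(x')v(x))^2/(v(x)v(x'))$. Let $0<a'<a<b<1$. Since $J$ has a positive lower bound on $[a',b]^2$, the Cauchy--Schwarz inequality gives
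\[
\Bigl(\int_a^b\phi\int_{a'}^bv-\int_a^bv\int_{a'}^b\phi\Bigr)^2\le C\Bigl(\int_{a'}^bv\Bigr)^2\bigl(\mathcal Q(\phi)+o(1)\bigr)
\]
with $C=C(a',b,s)$. We divide by $4\tau^2$ and use that $\frac1{2\tau}\int_a^bv\to z(a)-z(b)$. The result is
\begin{equation}\label{picone}
\Bigl((z(a')-z(b))\int_a^b\phi-(z(a)-z(b))\int_{a'}^b\phi\Bigr)^2\le Cz(0)^2\,\mathcal Q(\phi).
\end{equation}
The odd functions in $C_c^\infty(B)$ are dense among the odd functions in $\cH^s_0(B)$. As they vanish at $0$, they can be approximated in $H^1$ by odd functions in $C_c^\infty(B\setminus\{0\})$. So \eqref{picone} holds for all odd $\phi\in\cH^s_0(B)$.

Suppose that such a function $\phi\ne0$ has $\mathcal Q(\phi)\le0$. Then the left side of \eqref{picone} vanishes. Letting $a'\to0$ and $b\to1$, we find
\[
z(0)\int_a^1\phi\,dx=z(a)\int_0^1\phi\,dx\qquad\text{for all }a\in(0,1).
\]
Since $\phi\ne0$, this forces $\int_0^1\phi\,dx\ne0$. By the Sobolev embedding, $\phi\in L^{2/(1-s)}(\R)$. H\"older's inequality then gives $z(a)=O((1-a)^{(1+s)/2})$ as $a\to1$. As $(1+s)/2>s$, the equilibrium $z$ is flat, contrary to our assumption.
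\end{proof}

\begin{proof}[Proof of Theorem~\ref{equi}]
(i) Let $z_1\ne z_2$ be positive equilibria. By (A1) and Lemma~\ref{sliding}, Proposition~\ref{nodal} applies to $w=z_1-z_2$. So $z_1(0)\ne z_2(0)$, and $z_1,z_2$ are not both flat.

(ii) Let $w\ne0$ belong to the kernel. Then $w\in C_0(B)$ by Remark~\ref{linear}. Since $c=\partial_uf(\cdot,z)$ is even, the odd part of $w$ also belongs to the kernel, and it vanishes by Lemma~\ref{odd}. Thus $w$ is even. Suppose that a nodal domain $D$ of its extension $W$ misses the axis, and let $D'$ be the mirror image of $D$. By \eqref{energy}, which does not use the hypothesis on the axis, the function $\Psi=W1_D-W1_{D'}$ satisfies $\langle\Psi,\Psi\rangle=\int_Bc\,\psi^2\,dx$. Its trace $\psi$ is odd, it is nonzero by Lemma~\ref{small}, and $\mathcal Q(\psi)\le0$ by \eqref{ext}. This contradicts Lemma~\ref{odd}. Hence Proposition~\ref{nodal} gives $w(0)\ne0$. The linear functional $w\mapsto w(0)$ is therefore injective on the kernel.
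\end{proof}

\section{Proof of the convergence result}\label{s:conv}

\begin{proof}[Proof of Theorem~\ref{conv}]
Part (i) follows from Theorem~\ref{equi}(i), since a nontrivial nonnegative equilibrium is positive at $0$.

For (ii), let $u$ be a bounded nonnegative solution. For bounded $v$ in the domain of $A$ put
\[
G(v)=Av-f(\cdot,v),\qquad E(v)=\frac12\cE(v,v)-\int_BF(x,v)\,dx,\qquad\text{where }F(x,v)=\int_0^vf(x,a)\,da .
\]
If $z$ is an equilibrium, then
\[
E(v)-E(z)=\frac12\int_BG(v)(v-z)\,dx+\int_B\Bigl[\frac{f(x,v)+f(x,z)}2(v-z)-F(x,v)+F(x,z)\Bigr]dx .
\]
For $v$ and $z$ with values in $[0,\sup u]$, it follows that
\begin{equation}\label{E}
|E(v)-E(z)|\le\|G(v)\|_2\|v-z\|_2+C\|v-z\|_2^2 .
\end{equation}

\emph{Step one: the limit set.} Duhamel's formula gives $\|u(t)-S(\tau)u(t-\tau)\|_\infty\le C\tau$ for $0<\tau<1\le t$. Since $S(\tau)$ is compact, $\{u(t):t\ge1\}$ is relatively compact in $C_0(B)$. So $\omega(u)$ is nonempty, compact and connected. We have $\partial_tu=-G(u)$ and $\frac d{dt}E(u(t))=-\|\partial_tu\|_2^2$. Hence $E(u(t))$ decreases to a finite limit $E_\infty$, and $\int_1^\infty\|\partial_tu\|_2^2\,dt<\infty$. If $u(t_j)\to z\in\omega(u)$ with $t_j\to\infty$, we can choose $t_j'\in[t_j,t_j+1]$ with $G(u(t_j'))\to0$ and $u(t_j')\to z$ in $L^2(B)$. Since $A$ is closed, $z$ is an equilibrium, and $E(z)=E_\infty$ by \eqref{E}.

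Suppose that $\omega(u)$ has more than one element. By (i), the map $z\mapsto z(0)$ is a homeomorphism of $\omega(u)$ onto an interval $[m_1,m_2]$ with $0\le m_1<m_2$. Denote its inverse by $m\mapsto z_m$. By Theorem~\ref{equi}(i) we can fix $m_*\in(m_1,m_2)$ such that $z=z_{m_*}$ is not flat.

\emph{Step two: a gradient inequality.} The operator $A-\partial_uf(\cdot,z)$ is self-adjoint and has compact resolvent. By Theorem~\ref{equi}(ii) its kernel is $\R\phi$ for some $\phi$, possibly zero. On the orthogonal complement of $\phi$ it has a bounded inverse. By (A1), there are therefore $\rho,C>0$ such that
\begin{equation}\label{inverse}
\|v-v'\|_2\le C\|G(v)-G(v')\|_2
\end{equation}
for all $v,v'$ in the domain of $A$ with $\|v-z\|_\infty<\rho$, $\|v'-z\|_\infty<\rho$ and $\int_B(v-v')\phi\,dx=0$. In particular, the continuous function $m\mapsto\int_Bz_m\phi\,dx$ is injective near $m_*$. It thus maps small neighborhoods of $m_*$ onto neighborhoods of $\int_Bz\phi\,dx$. Consequently, if $u(t)$ is sufficiently close to $z$, then \eqref{inverse} applies to $v=u(t)$ and some $v'=z_m$. Together with \eqref{E} and $E(z_m)=E_\infty$, this gives $\rho_1,C_1>0$ such that
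\begin{equation}\label{loj}
e(t):=E(u(t))-E_\infty\le C_1^2\|\partial_tu(t)\|_2^2\qquad\text{if }t\ge1\text{ and }\|u(t)-z\|_2<\rho_1 .
\end{equation}
Here we used that the topologies of $L^2(B)$ and $C_0(B)$ agree on the compact closure of the orbit.

\emph{Step three: finite length.} We have $e(t)>0$ for all $t$, since otherwise $u$ would eventually be constant. Where \eqref{loj} applies, we get
\[
-\frac d{dt}\sqrt{e(t)}=\frac{\|\partial_tu\|_2^2}{2\sqrt{e(t)}}\ge\frac{\|\partial_tu\|_2}{2C_1}.
\]
Choose $t_0\ge1$ with $\|u(t_0)-z\|_2+2C_1\sqrt{e(t_0)}<\rho_1$. Integration shows that $\|u(t)-z\|_2$ never reaches $\rho_1$ after time $t_0$, and then that $\int_{t_0}^\infty\|\partial_tu\|_2\,dt<\infty$. So $u(t)$ converges in $L^2(B)$, contrary to our assumption. Hence $\omega(u)$ is a single equilibrium, and the convergence is uniform by compactness.
\end{proof}

\section{Appendix}

We use the following known facts, see \cite{CKS} and the references given there. For $t>0$, the operator $S(t)$ has a symmetric kernel $p_B(t,\cdot,\cdot)\in C_0(B\times B)$ with
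\[
0<p_B(t,x,y)\le p(t,x-y)\qquad\text{for }x,y\in B .
\]
Here $p(t,\cdot)$, the kernel of the semigroup $S_0(t)$ on $\R^N$, is a bounded, radially decreasing probability density. Thus $S(t)$ is a contraction in every $L^q(B)$ and maps $L^1(B)$ compactly into $C_0(B)$. The semigroup is strongly continuous on $L^2(B)$ and on $C_0(B)$.

Kato's product formula \cite{K}, applied to $S_0$ and the projection onto $L^2(B)$, states that $S(t)v=\lim_{j\to\infty}(1_BS_0(t/j))^jv$ in $L^2(B)$. Convolutions of nonnegative radially nonincreasing functions are again of this type, so $S(t)\cD\subset\cD$.

If $f=f(t,u)$ is bounded and Lipschitz continuous and $u_0\in L^\infty(B)$, then the equation
\begin{equation}\label{duhamel}
u(t)=S(t)u_0+\int_0^tS(t-t')f(t',u(t'))\,dt'
\end{equation}
has a unique solution in $C([0,\infty),L^2(B))$. Moreover, $\partial_tu$ and $Au$ belong to $C((0,\infty),L^2(B))$, see \cite[Chapter 3]{H}. By \eqref{duhamel} and the smoothing property of $S$, also $u\in C((0,\infty),C_0(B))$. So $u$ is a solution of $(P)$. For $f\in\cF$ the substitution operator is smooth on $C_0(B)$, and solutions depend smoothly on initial values in $C_0(B)$ and on the parameter $\lambda$ used in Lemma~\ref{stable}.

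\begin{proposition}\label{ivp}
Let $f(t,u)$ and $g(t,u)$ be bounded, Lipschitz continuous and zero at $u=0$, and let $L$ be a Lipschitz constant of $f$. Let $u$ and $v$ be the corresponding solutions with initial values $u_0,v_0\in L^\infty(B)$.
\begin{itemize}
\item[(i)] We have $|u(t)-v(t)|\le e^{Lt}\bigl(S(t)|u_0-v_0|+t\|f-g\|_\infty\bigr)$.
\item[(ii)] If $u_0\le v_0$ and $f\le g$, then $u\le v$.
\item[(iii)] If $u_0\in\cD$, then $u(t)\in\cD$ and $u(t)\ge e^{-Lt}S(t)u_0$.
\item[(iv)] If $|u_0|\le M$ and $f(\cdot,\pm M)=0$, then $|u|\le M$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{duhamel}, the function $d=|u-v|$ satisfies
\[
d(t)\le S(t)d(0)+t\|f-g\|_\infty+L\int_0^tS(t-t')d(t')\,dt' .
\]
Iterating this inequality gives (i). Next, $u$ is the limit of the Picard iterates, starting from zero, of the equivalent equation
\[
u(t)=e^{-Lt}S(t)u_0+\int_0^te^{-L(t-t')}S(t-t')\bigl[Lu(t')+f(t',u(t'))\bigr]\,dt' .
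\]
The function $a\mapsto La+f(t,a)$ is nondecreasing and vanishes at $0$. Hence (ii), (iii) and (iv) hold for all iterates by induction, and they pass to the limit.
\end{proof}

\begin{remark}\label{linear}
The same arguments apply to $\partial_tw+Aw=c(t,x)w$ with $|c|\le L$. They give $|w(t)|\le e^{Lt}S(t)|w(0)|$, and $w(t)\ge e^{-Lt}S(t)w(0)$ if $w(0)\ge0$. By Duhamel's formula, $\|w(t)-S(\tau)w(t-\tau)\|_\infty\le C_t\tau\|w(0)\|_2$ for $0<\tau<t/2$. So the solution operator at any time $t>0$ maps $L^2(B)$ compactly into $C_0(B)$, and it maps nontrivial nonnegative functions to positive ones.
\end{remark}

\end{document}
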